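\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Problem}[Theorem]{Problem}

\def\depth{\operatorname{depth}}
\def\supp{\operatorname{supp}}
\def\lk{\operatorname{lk}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\a{{\mathbf a}}
\def\b{{\mathbf b}}
\def\e{{\mathbf e}}
\def\0{{\mathbf 0}}
\def\1{{\mathbf 1}}
\def\mm{{\mathfrak m}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\HH{{\mathcal H}}
\def\T{{\mathcal T}}
\def\D{{\Delta}}
\def\G{{\Gamma}}

\begin{document}

\title[Local cohomology of powers of edge ideals]{Non-vanishing behavior of the local cohomology of powers of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be the edge ideal of a graph on $n$ vertices in a polynomial ring $R$. We determine all connected graphs for which $H^1_\mm(R/I^t)\neq0$ for some $t$. For these graphs the non-vanishing holds for all $t\ge n-2$, and this bound is sharp. For an arbitrary index $i$ we prove that if $H^i_\mm(R/I^t)\neq0$, then $H^i_\mm(R/I^s)\neq0$ for all $s>9(t-1)^2$, and $H^i_\mm(R/I^s)$ vanishes for at most $3(t-1)$ consecutive values of $s$. For every $i\ge16$ the last bound is optimal up to a constant factor. In particular, the non-vanishing need not pass from one power to the next, in contrast to the cases $i=0,1$.
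\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be the edge ideal of a simple graph $\G$ with vertex set $V$, $|V|=n$, in the polynomial ring $R=k[x_v|\ v\in V]$ over a field $k$. Let $\mm$ be the maximal homogeneous ideal of $R$.

The exponents $t$ with $H^0_\mm(R/I^t)\neq0$ are well understood. Mart\'inez-Bernal, Morey and Villarreal \cite{MMV} proved that this condition is \emph{persistent}, that is, it passes from $t$ to $t+1$. Lam and N.V. Trung \cite{LT} described it in terms of $\G$. Hien, Lam and N.V. Trung \cite{HLT} then studied the condition $H^1_\mm(R/I^t)\neq0$ and conjectured that it is persistent too. Kong \cite{Ko} has recently proved this conjecture. Wang and Lu \cite{WL} found a formula for $\depth R/I^t$, which gives persistence at the index $i=\depth R/I^t$. In the other indices, persistence is known for graphs with a leaf and for graded components whose degree has a negative coordinate; see \cite[Sections 2 and 6]{Ko}.

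These results leave two problems open:
\begin{itemize}
\item For which connected graphs is $H^1_\mm(R/I^t)\neq0$ for some $t$?
\item For an arbitrary index $i$, what does $H^i_\mm(R/I^t)\neq0$ imply for the higher powers?
\end{itemize}

The first problem was solved in \cite[Theorem 2.6]{HLT} when all odd cycles of $\G$ are dominating. In the remaining case, \cite[Theorem 2.1]{HLT} gives the non-vanishing under the extra hypothesis that deleting the closed neighborhood of some vertex leaves a connected non-bipartite graph. We remove this hypothesis and obtain a complete answer with the best possible bound in terms of $n$.
\medskip

\noindent{\bf Theorem \ref{existence}}.
Let $\G$ be a connected graph with $n\ge3$. The following conditions are equivalent:\par
{\rm (1)} $H^1_\mm(R/I^t)\neq0$ for some $t\ge1$.\par
{\rm (2)} $H^1_\mm(R/I^t)\neq0$ for all $t\ge n-2$.\par
{\rm (3)} $\G$ has a non-dominating odd cycle or a dominating connected induced bipartite subgraph.
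\medskip

On the second problem, we show that non-vanishing for one power implies non-vanishing for all large powers, for every graph and every index. The bounds depend only on the exponent of the given power.
\medskip

\noindent{\bf Theorem \ref{eventual}}.
Let $\G$ be any graph and $i\ge0$. If $H^i_\mm(R/I^t)\neq0$, there is a positive integer $r\le3t-2$ such that $H^i_\mm(R/I^s)\neq0$ for all positive multiples $s$ of $r$ and for all $s>(r-1)^2$.
\medskip

Thus $H^i_\mm(R/I^s)$ vanishes for at most $3(t-1)$ consecutive values of $s$, and never for $s>9(t-1)^2$. In view of \cite{MMV,Ko,WL} one may hope that it never vanishes for $s>t$. This is false. Gaps of length proportional to $t$ do occur.
\medskip

\noindent{\bf Theorem \ref{gap}}.
Let $i\ge16$. For infinitely many $t$ there is a connected graph such that, over every field, $H^i_\mm(R/I^t)\neq0$ and $H^i_\mm(R/I^s)=0$ for $t<s\le(1+5^{-21})t$.
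\medskip

We do not know whether persistence holds for $2\le i\le15$, nor whether the quadratic bound in Theorem \ref{eventual} can be replaced by a linear one.

Section 1 collects facts on degree complexes and matchings. Sections 2, 3 and 4 contain the proofs of the three theorems. We write $\G_U$ for the subgraph induced on $U\subseteq V$, $N(U)$ for the set of vertices having a neighbor in $U$, and $N[U]=U\cup N(U)$. The set $U$ is \emph{dominating} if $N[U]=V$. For the theorems of Hall, K\"onig and Tutte--Berge we refer to \cite{LP}.

\section{Preliminaries}

For a monomial ideal $J$ and $\a\in\NN^V$, the \emph{degree complex} $\D_\a(J)$ consists of the sets $F\subseteq V$ with $x^\a\notin JR[x_v^{-1}|\ v\in F]$. All homology has coefficients in $k$. We use the following form of Takayama's formula.

\begin{Proposition}[\cite{Ta}; see {\cite[(2.4)]{WL}}]\label{Takayama}
$H^i_\mm(R/J)\neq0$ if and only if $\widetilde H_{i-|E|-1}(\lk_{\D_\a(J)}E)\neq0$ for some $\a\in\NN^V$ and some $E\in\D_\a(J)$.
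\end{Proposition}

In particular, a disconnected degree complex implies $H^1_\mm(R/J)\neq0$.

Put $\a(W)=\sum_{v\in W}a_v$ and $|\a|=\a(V)$. Let $\e_v$ denote the unit vectors and $\1_W=\sum_{v\in W}\e_v$. A \emph{matching} of $\a$ is a family of edges, repetitions allowed, in which each vertex $v$ occurs at most $a_v$ times. Let $\nu(\a)$ be the largest size of such a family. This is the matching number of the graph obtained by replacing each $v$ by $a_v$ independent copies, so the classical matching theorems apply.

For an independent set $F$, define $\nu_\a(F)$ in the same way, but with no restriction at the vertices of $F$. Then
$$\D_\a(I^t)=\{F \text{ independent}\,|\ \nu_\a(F)<t\}.$$

\begin{Lemma}[cf. {\cite[(4.1)]{WL}}]\label{local}
Let $E,F$ be disjoint sets with $E\cup F$ independent. Then
$$\nu_\a(E\cup F)=\a(N(E))+\nu'_\a(F),$$
where $\nu'$ is computed in the graph $\G_{V\setminus N[E]}$.
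\end{Lemma}

\begin{proof}
In a family counted on the left, at most $\a(N(E))$ edges meet $N(E)$, and the other edges avoid $N[E]$. Conversely, to a family counted by $\nu'_\a(F)$ we can add $a_v$ edges from $v$ to $E$ for each $v\in N(E)$.
\end{proof}

We call an independent set $X$ a \emph{crown} of $\a$ if $\a(A)\le\a(N(A)\cap X)$ for all $A\subseteq N(X)$. The next lemma is the usual crown reduction, which goes back to Nemhauser and Trotter \cite{NT}. Hall-type arguments have also been applied to degree complexes in \cite{DG}.

\begin{Lemma}\label{crown}
If $X$ is a crown of $\a$ and $F\cup X$ is independent, then $\nu_\a(F\cup X)=\nu_\a(F)$.
\end{Lemma}

\begin{proof}
By Hall's theorem, $\a$ has a matching $M$ of $\a(N(X))$ edges between $N(X)$ and $X$. In a family counted by $\nu_\a(F\cup X)$, at most $\a(N(X))$ edges meet $N(X)$, and the others avoid $N[X]$. Replacing the former edges by $M$ gives $\nu_\a(F)\ge\nu_\a(F\cup X)$. The other inequality is clear.
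\end{proof}

Let $\D$ be a simplicial complex and $X$ a set of vertices. For a set $E$ disjoint from $X$ put
\begin{equation}\label{pieces}
\D_E=\{F\subseteq X\,|\ E\cup F\in\D\}.
\end{equation}
Filter the augmented chain complex of $\D$ by the number of vertices outside $X$. The quotients are direct sums of the augmented chain complexes of the $\D_E$, shifted by $|E|$.

\begin{Lemma}\label{bound}
If $|\a|>3(t-1)$, then all reduced homology of $\D_\a(I^t)$ vanishes.
\end{Lemma}

\begin{proof}
We may assume $\nu(\a)<t$, since otherwise $\D=\D_\a(I^t)$ is void. The vertices $v$ which occur fewer than $a_v$ times in a fixed maximum matching form an independent set $X$ with $\a(X)\ge|\a|-2\nu(\a)\ge t$. It suffices to show that $\D_E$ is a cone for each face $E$ disjoint from $X$. By Lemma \ref{local} we may pass to $\G_{V\setminus N[E]}$, $X\setminus N(E)$ and $t-\a(N(E))$. So we may assume $E=\emptyset$ and $\nu(\a)<t\le\a(X)$.

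Choose $X_0\subseteq X$ maximizing $\a(X_0)-\a(N(X_0))$. The maximum is positive by Hall's theorem, so $X_0\neq\emptyset$. Comparing $X_0$ with $X_0\setminus N(A)$ for $A\subseteq N(X_0)$ shows that $X_0$ is a crown. By Lemma \ref{crown}, every vertex of $X_0$ is an apex of $\D_\emptyset$.
\end{proof}

We identify a finite poset with its order complex. In Section 4 we need the nerve theorem and the following two facts; see \cite[Section 10]{Bj} and \cite[\S70]{Mu}.

\begin{Lemma}\label{topology}
{\rm (1) (Quillen)} An order-preserving map $f:P\to P'$ is a homotopy equivalence if $f^{-1}(P'_{\le y})$ is contractible for all $y\in P'$.\par
{\rm (2) (Lefschetz duality)} Let $M$ be a polyhedral complex which is a closed orientable $d$-manifold, $M'$ a subcomplex, and $\F$ the poset of the non-empty faces of $M$ not in $M'$. Then $H_r(\F)\cong H^{d-r}(M,M')$.
\end{Lemma}

\section{Graphs with $H^1_\mm(R/I^t)\neq0$ for some $t$}

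Following \cite{LT}, we call $\a$ \emph{factor-critical} if $|\a|=2\nu(\a)+1\ge3$ and $\nu(\a-\e_u)=\nu(\a)$ for all $u\in\supp\a$. An example is $\1_C$ for an odd cycle $C$.

If $\a$ is factor-critical, each $u\in\supp\a$ has a neighbor $u'\in\supp\a$. Moreover, $\a+\e_u+\e_v$ is factor-critical for every neighbor $v$ of $u$. Indeed, only the removal of $\e_v$ has to be checked, and $\a+\e_u=(\a-\e_{u'})+(\e_{u'}+\e_u)$.

\begin{Lemma}\label{separate}
Let $\a$ be factor-critical with support $U$, and assume $Z=V\setminus N[U]\neq\emptyset$. Let $w$ be adjacent to all vertices of $Z$. Let $m\ge1$, $\b=\a+m\e_w$ and $t=\nu(\a)+m+1$. Then $Z$ is the vertex set of a union of connected components of $\D_\b(I^t)$. Hence $\D_\b(I^t)$ is disconnected if $\nu_\b(\{y\})<t$ for some $y\notin Z$.
\end{Lemma}

\begin{proof}
Let $F$ be an independent set which meets $Z$. Then $w\in N(F)$, so $\nu_\b(F)=m+\nu_\a(F)$ by Lemma \ref{local}. If $F\subseteq Z$, then $\nu_\a(F)=\nu(\a)$. Otherwise some $v\in F$ has a neighbor $u\in U$. Adding $\{u,v\}$ to a maximum matching of $\a-\e_u$ then gives $\nu_\a(F)>\nu(\a)$. So $F$ is a face if and only if $F\subseteq Z$.
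\end{proof}

\begin{Theorem}\label{existence}
Let $\G$ be a connected graph with $n\ge3$. The following conditions are equivalent:\par
{\rm (1)} $H^1_\mm(R/I^t)\neq0$ for some $t\ge1$.\par
{\rm (2)} $H^1_\mm(R/I^t)\neq0$ for all $t\ge n-2$.\par
{\rm (3)} $\G$ has a non-dominating odd cycle or a dominating connected induced bipartite subgraph.
\end{Theorem}

\begin{proof}
Clearly (2) implies (1). To deduce (3) from (1), we may assume that $\G$ is non-bipartite and that all its odd cycles are dominating. By \cite[Theorem 2.6]{HLT}, there are then disjoint maximal independent sets $F,G$ with $\G_{F\cup G}$ connected. This subgraph is bipartite and dominating.

Assume (3). If $\G$ has a dominating vertex, then $\D_\0(I^t)$ is disconnected for all $t$. So we assume that it has none. Call a dominating set $D$ \emph{admissible} if $\G_D$ is connected and one of the following holds:
\begin{itemize}
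\item[(a)] $\G_D$ is bipartite;
\item[(b)] $D=U\cup\{w\}$, where $U$ is not dominating and $\G_U$ is connected and non-bipartite.
\end{itemize}
Admissible sets exist, because a non-dominating odd cycle can be enlarged by one neighbor at a time until it becomes dominating. Choose an admissible set $D$ of least cardinality. Then $|D|\ge2$, so every vertex of $\G$ has a neighbor in $D$.

\emph{Case} (a). We use the weights coming from a spanning tree of $\G_D$, as in \cite{TNT}. By minimality, each leaf of the tree is the only neighbor in $D$ of some vertex outside $D$. Hence $|D|\le n-2$. For $t\ge n-2$, let $x^\a$ be a product of $t-1$ edges of the tree in which every edge of the tree occurs.

By Lemma \ref{local} and K\"onig's theorem, $\nu_\a(F)$ is the least weight of a vertex cover of $\G_D$ containing $N(F)\cap D$. A vertex cover has weight less than $t$ if and only if it contains exactly one end of each edge of the tree. This means that it is one of the color classes $D_1,D_2$. So $\D_\a(I^t)$ is the union of the two complexes
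$$\{F\text{ independent}\,|\ N(F)\cap D\subseteq D_j\},\quad j=1,2.$$
They contain $D_2$ and $D_1$, respectively, and have no common vertex. Thus $\D_\a(I^t)$ is disconnected.

\emph{Case} (b). The set $Z=V\setminus N[U]$ is non-empty, and $w$ is adjacent to all its vertices. In particular, $|U|\le n-2$. Take an odd cycle $C$ in $\G_U$. Starting from $\1_C$, attach the other vertices $v$ of $U$ one at a time, adding $\e_v+\e_{v'}$ for a neighbor $v'$ that is already present. This yields a factor-critical vector $\a$ with support $U$ and
$$\nu(\a)+2\le|U|\le n-2.$$

Suppose first that $U$ is the vertex set of $C$, so $\a=\1_U$. If $U\not\subseteq N(w)$, then $\nu_\a(\{w\})\le|U|-1\le n-3$. If $U\subseteq N(w)$, then $\nu_\a(\{w\})=|U|\le n-3$, because $w$ is not dominating. Since $\nu_{\a+m\e_w}(\{w\})=\nu_\a(\{w\})$, Lemma \ref{separate} applies with $y=w$ to every $t\ge n-2$.

Otherwise, let $u$ be the last attached vertex, so $a_u=1$. Since $D\setminus\{u\}$ is not admissible, it is disconnected or not dominating. In both cases there is a vertex $y\notin U\cup Z$, possibly $y=w$, whose only neighbor in $D$ is $u$. For $\b=\a+\e_w$ we have
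$$\nu_\b(\{y\})=1+\nu(\b-\e_u)\le1+\nu(\a),$$
because $|\b-\e_u|=2\nu(\a)+1$. By Lemma \ref{separate}, $\D_\b(I^{t_0})$ is disconnected for $t_0=\nu(\a)+2\le n-2$.

It remains to treat $t=t_0+j$ with $j\ge1$. If $y$ has a neighbor $z\in Z$, we argue as in \cite[Proposition 3.2]{HLT}. The complex $\D_{\b+j(\e_y+\e_z)}(I^t)$ is contained in $\D_\b(I^{t_0})$, and it contains $y$ and $z$ by Lemma \ref{local}. So it is disconnected.

If $y$ has no neighbor in $Z$, put $\a'=\a+j(\e_u+\e_y)$. This vector is factor-critical, and $V\setminus N[\supp\a']=Z$. We have $\nu(\a')=\nu(\a)+j$ and $\nu_{\a'+\e_w}(\{y\})=\nu_\b(\{y\})+j<t$. So Lemma \ref{separate} applies to $\a'$ with $m=1$.
\end{proof}

\begin{Example}
(1) Let $\G$ be a cycle of odd length $n\ge5$. Then $H^1_\mm(R/I^t)\cong H^1_\mm(R/I^{(t)})$ by the proof of \cite[Theorem 2.6]{HLT}, and $\depth R/I^{(n-3)}=2$ by \cite[Theorem 1.6]{MTV}. So the bound $n-2$ is sharp.

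(2) Attach a leaf to each vertex of an odd cycle. Every connected dominating set contains the cycle, so $H^1_\mm(R/I^t)=0$ for all $t$.

(3) Attach two leaves to each vertex of $K_4$. The triangles are not dominating, so $H^1_\mm(R/I^t)\neq0$ for $t\ge10$. Neither Theorem 2.1 nor Theorem 2.6 of \cite{HLT} applies to this graph.
\end{Example}

\section{Eventual persistence of the condition $H^i_\mm(R/I^t)\neq0$}

The function $\nu_\a$ is not homogeneous in $\a$, so a degree complex cannot simply be rescaled to a higher power. Even vectors behave better. Part (3) of the next lemma will allow us to transfer homology from $\a$ to $2\a$.

\begin{Lemma}\label{double}
Let $F\subseteq F'$ be independent sets. Then\par
{\rm (1)} $\nu_{2m\a}(F)=m\,\nu_{2\a}(F)$ for all $m\ge1$,\par
{\rm (2)} $\nu_{2\a}(F)\le3\,\nu_\a(F)$,\par
{\rm (3)} $\nu_{2\a}(F)=\nu_{2\a}(F')$ implies $\nu_\a(F)=\nu_\a(F')$.
\end{Lemma}

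\begin{proof}
By Lemma \ref{local} we may assume $F=\emptyset$.

(1) Call $y\in\{0,1,2\}^V$ a \emph{$2$-cover} if $y_u+y_v\ge2$ for all edges $\{u,v\}$, and call $\sum a_vy_v$ its weight. It is classical that $\nu(2\a)$ is the least weight of a $2$-cover. Indeed, each weight is an upper bound for $\nu(2\a)$. K\"onig's theorem for the bipartite double cover of $\G$, with weight $a_v$ on both copies of $v$, gives a matching of $2\a$ and a $2$-cover for which equality holds. This description of $\nu(2\a)$ implies (1).

(2) After replacing the vertices by their copies we may assume $\a=\1_V$. By the Tutte--Berge formula, $\nu(\a)=|A|+\sum\lfloor|C|/2\rfloor$ for some $A\subseteq V$, where $C$ runs over the components of $\G_{V\setminus A}$ with at least two vertices. Hence $\nu(2\a)\le2|A|+\sum|C|\le3\nu(\a)$.

(3) By Lemma \ref{local} and the proof of (1), there is a $2$-cover $y$ of weight $\nu_{2\a}(F')$ which vanishes on $F'$. By assumption, $y$ has minimum weight. The set $X=\{v|\ y_v=0\}$ is independent and contains $F'$, and $y=2$ on $N(X)$. For $A\subseteq N(X)$, changing $y$ to $1$ on $A\cup(N(A)\cap X)$ gives another $2$-cover. Hence $\a(A)\le\a(N(A)\cap X)$, so $X$ is a crown of $\a$. Lemma \ref{crown} now gives $\nu(\a)\le\nu_\a(F')\le\nu_\a(X)=\nu(\a)$.
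\end{proof}

\begin{Theorem}\label{eventual}
Let $\G$ be any graph and $i\ge0$. If $H^i_\mm(R/I^t)\neq0$, there is a positive integer $r\le3t-2$ such that $H^i_\mm(R/I^s)\neq0$ for all positive multiples $s$ of $r$ and for all $s>(r-1)^2$.
\end{Theorem}

\begin{proof}
By Proposition \ref{Takayama}, there is a link $\Lambda=\lk_{\D_\a(I^t)}E$ with $\widetilde H_j(\Lambda)\neq0$, where $j=i-|E|-1$. For $r\ge0$ put
$$\Lambda_r=\{F\subseteq V\setminus E\,|\ E\cup F\text{ independent},\ \nu_{2\a}(E\cup F)<r\}.$$
Then $\Lambda_0$ is void, and $\Lambda\subseteq\Lambda_{3t-2}$ by Lemma \ref{double}(2). Let $r$ be the least number with $\widetilde H_j(\Lambda\cap\Lambda_r)\neq0$. Then $1\le r\le3t-2$. Consider the commutative square
$$\begin{array}{ccc}
\widetilde H_j(\Lambda\cap\Lambda_r)&\longrightarrow&\widetilde H_j(\Lambda\cap\Lambda_r,\Lambda\cap\Lambda_{r-1})\\
\downarrow&&\downarrow\\
\widetilde H_j(\Lambda_r)&\longrightarrow&\widetilde H_j(\Lambda_r,\Lambda_{r-1}),
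\end{array}$$
formed with augmented chains. The upper map is injective by the minimality of $r$.

The chain complex of $(\Lambda_r,\Lambda_{r-1})$ has as a basis the faces $F$ with $\nu_{2\a}(E\cup F)=r-1$. If $F\subset F'$ are two such faces, then by Lemma \ref{double}(3) both or neither belong to $\Lambda$. So the faces in $\Lambda$ span a direct summand of this chain complex, and the right map is injective. It follows that $\widetilde H_j(\Lambda_r)\neq0$.

By Lemma \ref{double}(1), $\Lambda_r$ is the link of $E$ in $\D_{2m\a}(I^s)$ whenever $m\ge1$ and $m(r-1)<s\le mr$. Hence $H^i_\mm(R/I^s)\neq0$ for these $s$. They include all positive multiples of $r$. They also include all $s>(r-1)^2$, because $(m+1)(r-1)\le mr$ for $m\ge r-1$.
\end{proof}

\section{Gaps after $H^i_\mm(R/I^t)\neq0$}

\begin{Theorem}\label{gap}
Let $i\ge16$. For infinitely many $t$ there is a connected graph such that, over every field, $H^i_\mm(R/I^t)\neq0$ and $H^i_\mm(R/I^s)=0$ for $t<s\le(1+5^{-21})t$.
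\end{Theorem}

We will construct a graph for which the relevant homology of the degree complexes can be read off from a $7$-sphere with many cones attached. One degree complex of $I^t$ corresponds to the sphere without any cone. For the next powers, either the sphere is punctured or one of the cones is present. We have not optimized the constants.

The construction uses an auxiliary graph $B$ and an auxiliary complex $S$. Let $p\ge41$ be a prime with $p\equiv1\pmod4$. Put
$$h=(p+1)/2,\qquad U=(\ZZ/5)^{20}\times\ZZ/p,\qquad t=|U|-1.$$
Let $B$ be the graph on $U$ in which $(\xi,\eta)$ and $(\xi',\eta')$ are adjacent if $\xi-\xi'$ is a unit vector up to sign and $\eta-\eta'$ is a square, zero included. Let $\E$ be its set of edges. The graph $B$ is triangle-free and regular of degree $40h$.

\begin{Lemma}\label{expander}
{\rm (1)} Two distinct vertices of $B$ have at most $21h$ common neighbors.\par
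{\rm (2)} If $Z$ is independent in $B$ and $|Z|\ge2$, then $|N_B(Z)|\ge|Z|+44h$.\par
{\rm (3)} If $Z\subseteq U$ and $|Z|>42h$, then the complement of $B_Z$ is connected.
\end{Lemma}

\begin{proof}
(1) If the first coordinates differ, there are at most $2h$ common neighbors. By the parameters of the Paley graph \cite[Section 10.3]{GR}, two distinct translates of the set of squares share at most $(p+3)/4$ elements. So if the first coordinates agree, there are at most $20(h+1)\le21h$ common neighbors.

(2) If $|Z|\le15h$, use that two vertices have together at least $59h$ neighbors. If $15h<|Z|\le88h$, then $Z$ has four vertices with distinct first coordinates, and these have together at least $160h-12h$ neighbors. Finally, $U$ is partitioned into $5$-cycles of $B$. This gives $|N_B(Z)|\ge3|Z|/2$, which suffices for $|Z|>88h$.

(3) Otherwise $Z$ splits into two non-empty parts which are completely joined in $B$. If one part is a single vertex, then $|Z|\le40h+1$. If not, $|Z|\le42h$ by (1).
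\end{proof}

Recall that in the boundary complex of a cyclic polytope of dimension at least $8$, any four vertices form a face \cite{Zi}.

\begin{Lemma}\label{stars}
Let $d\ge8$ and $q\ge1$. There is a flag simplicial complex $S$ with the following properties:\par
{\rm (1)} $H_d(S)\cong k$, and $H_r(S)=0$ for $r=d-1$ and for $r>d$.\par
{\rm (2)} Given at most $q$ closed stars of vertices of $S$, let $A$ be a union of intersections of non-empty subfamilies of these stars. Then $H_r(A)=0$ for $r\ge d-3$.
\end{Lemma}

\begin{proof}
Let $N=2^{q2^d}+4$, and let $K'$ be the boundary complex of a cyclic $d$-polytope with vertices $1,\dots,N$. Let $\Omega$ be the boundary complex of the cube $[0,1]^N$. Let $M\subseteq\Omega$ consist of the faces whose set of free coordinates belongs to $K'$. This is the real moment-angle complex of $K'$ \cite{BP}. All its vertex links equal $K'$, so $M$ is a closed $d$-manifold. It contains the $4$-skeleton of $\Omega$. Hence it is simply connected and orientable, and $H_{d-1}(M)\cong H^1(M)=0$.

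Let $S$ be the nerve of the family of $d$-dimensional faces of $M$. Pairwise intersecting faces of a cube have a common point, so $S$ is flag. By the nerve theorem, $S$ is homotopy equivalent to $M$. This proves (1).

Let $Q_1,\dots,Q_q$ be the vertices of $S$ whose stars are given. A non-empty face $\phi$ of $S$ lies in the star of $Q_j$ if and only if the cube $\bigcap\phi$ meets $Q_j$. So there is a family of non-empty sets $J\subseteq\{1,\dots,q\}$ such that $\phi\in A$ if and only if $\bigcap\phi\in\F$, where $\F$ is the poset of faces of $\Omega$ which meet all $Q_j$, $j\in J$, for some $J$ in the family. The poset $\F$ is closed upwards. The faces $\phi$ for which $\bigcap\phi$ contains a given face of $M$ form a simplex. By Lemma \ref{topology}(1), applied to the opposite order on $\F\cap M$, the complex $A$ is homotopy equivalent to $\F\cap M$.

Let $\Omega'$ be the subcomplex of the faces of $\Omega$ not in $\F$. Since $M$ and $\Omega$ have the same $4$-skeleton, Lemma \ref{topology}(2) gives, for $r\le3$,
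$$H_{d-r}(A)\cong H^r(M,M\cap\Omega')\cong H^r(\Omega,\Omega')\cong H_{N-1-r}(\F).$$
A minimal element of $\F$ is the smallest face containing some set of vertices of the cubes $Q_j$. So $\F$ has at most $N-4$ minimal elements. Cover $\F$ by the principal filters of these elements. Every non-empty intersection of such filters has a least element. By the nerve theorem, $\F$ has no homology in degrees $\ge N-4$. This proves (2).
\end{proof}

We now construct the graph. Fix $i\ge16$, and take $S$ as in Lemma \ref{stars} for
$$d=i-8,\qquad q=3(t+h).$$
Let $K$ be the boundary complex of a cyclic $8$-polytope with vertex set $\E$. It is a $7$-sphere. For $\sigma\in K$, let $\bar\sigma\subseteq U$ be the union of the edges in $\sigma$. Then $|\bar\sigma|\le16$.

Let $\T$ be the set of pairs $(u,\lambda)$ with $u\in\lambda\subseteq U$ and $|\lambda|\le17$. Let $(u_1,\lambda_1),\dots,(u_m,\lambda_m)$ be a list in which all members of $\T$ occur equally often. Take a set $L=\{l_1,\dots,l_m\}$ of new elements and put
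$$V=U\cup L,\qquad W_j=\{u_j,l_j\}.$$

Let $P$ be the set of pairs $(\sigma,\kappa)$ with $\sigma\in K$ and $\kappa\in\{1,\frac32,2,\dots,m\}$, where $\sigma=\emptyset$ is allowed only for $\kappa\in\ZZ$. We call $\kappa$ the \emph{level}. Set $(\sigma,\kappa)\le(\sigma',\kappa')$ if $\sigma\subseteq\sigma'$ and either $\kappa'=\kappa$ or $\kappa'=\kappa\pm\frac12\in\ZZ$. A chain of $P$ has at most $9$ elements. Define an order-preserving map $\ell:P\to2^V$ by
$$\ell(\sigma,\kappa)=\begin{cases}\bar\sigma\cup W_\kappa&\text{if }\kappa\in\ZZ,\\ \bar\sigma&\text{otherwise.}\end{cases}$$

Let $X$ be the set of pairs $(x,Q)$, where $x\in P$ and $Q$ is a vertex of $S$. The level of $(x,Q)$ is that of $x$. On $V\cup X$ we define a reflexive and symmetric relation of \emph{compatibility}. The compatible pairs of distinct elements are:
\begin{itemize}
\item $u,u'\in U$ with $\{u,u'\}\in\E$;
\item $l_j$ and $u\in\lambda_j$;
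\item $(x,Q)$ and $v\in\ell(x)$;
\item $(x,Q)$ and $(x',Q')$ with $x,x'$ comparable and $\{Q,Q'\}\in S$, where $x=x'$ or $Q=Q'$ is allowed.
\end{itemize}
Let $\Sigma$ be the complex of pairwise compatible sets. For $F\in\Sigma$, let $F^\circ$ be the set of elements compatible with all elements of $F$. The \emph{type} of $y\in L\cup X$ is $\{y\}^\circ\cap U$. It is non-empty and has at most $17$ elements.

Next we identify each element of $X$ with an element of $L$. This ensures that every vertex of the final graph lies in some $W_j$.

\begin{Lemma}\label{glue}
For $m\gg0$ there are a graph $\G$ on $V$ and a map $\pi:V\cup X\to V$, which is the identity on $V$ and sends $X$ into $L$, with the following properties:\par
{\rm (1)} $\G_U$ is the complement of $B$, and $U\setminus N(l_j)=\lambda_j$ for all $j$.\par
{\rm (2)} Distinct elements of $X$ whose levels differ by at most $1$ have distinct images.\par
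{\rm (3)} $\pi$ maps each face of $\Sigma$ bijectively onto an independent set of $\G$. Each independent set with at least two vertices in $L$ is the image of exactly one face.
\end{Lemma}

\begin{proof}
Consider the compatibility graph on $L\cup X$. Its maximum degree and the ratio $|X|/m$ are bounded independently of $m$. Fix an integer $\beta\ge2|\T||X|/m$ which does not depend on $m$. We treat the elements $y\in X$ one after another. We identify $y$ with a vertex $l\in L$ of the same type such that
\begin{itemize}
\item $l$ has so far received fewer than $\beta$ elements;
\item $l$ has received no element whose level is within $1$ of that of $y$;
\item $l$ has distance at least $4$ from $y$ in the current graph.
\end{itemize}
At least $m/|\T|$ vertices of $L$ have the right type. The first condition excludes at most $|X|/\beta\le m/(2|\T|)$ of them. It also keeps all degrees bounded independently of $m$, so the other two conditions exclude a bounded number of vertices. Hence $l$ exists for $m\gg0$. This defines $\pi$.

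Declare two distinct vertices of $V$ non-adjacent in $\G$ if and only if they have compatible preimages. Then (1) and (2) hold. Identifying two vertices at distance at least $4$ creates no loop, double edge or new triangle. So it induces a bijection on cliques with at least two vertices. Since $\pi$ preserves types, (3) follows.
\end{proof}

From now on $\G$ is this graph and $I$ is its edge ideal. It is connected by Lemma \ref{expander}(3) and Lemma \ref{glue}(1). Given $\b\in\NN^V$ and $s\ge1$, put $c=|\b|-s+1$. Call $W\subseteq V$ \emph{heavy} if
$$\b(W)-\nu(\b|_W)\ge c,$$
and \emph{light} otherwise. The light sets form a weighted version of the secant complexes in \cite[Section 3]{WL}. The family $\HH$ of heavy sets is closed upwards. By Lemma \ref{local},
\begin{equation}\label{heavy}
\D_\b(I^s)=\{F\text{ independent}\,|\ V\setminus N(F)\in\HH\}.
\end{equation}
Note that the members of $\E$ and the sets $W_j$ are independent in $\G$.

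\begin{Lemma}\label{light}
Let $\b\in\NN^V$ and $t<s\le t+h$.\par
{\rm (1)} Any two light members of $\E$ are joined by a sequence in $\E$ in which consecutive members have a light union.\par
{\rm (2)} If $\E$ has a light member and $W_j$ is light, then $W_j\cup T$ is light for some $T\in\E$.\par
{\rm (3)} If $\E$ has no light member, then some $W_j$ is heavy.
\end{Lemma}

\begin{proof}
We have $|U|+c-1\le|\b|\le|U|+h+c-2$. If $c\le0$, all sets are heavy. If $c=1$, a set $W$ is light if and only if $\b(W)=0$. In these cases the assertions are clear, since each $u\in U$ lies in some $W_j$.

Let $c\ge3$. As $B$ is regular, the average of $\b(T)$ over $T\in\E$ is $2\b(U)/|U|\le2.1+0.1c\le0.8c$. So at least one fifth of the members of $\E$ are light. Let $A\subseteq V$ with $|A|\le4$. At most $4(40h+1)<|U|/20$ vertices of $U$ fail to be adjacent to all of $A$. These vertices meet less than one tenth of the members of $\E$. Hence some light $T\in\E$ is completely joined to $A$ in $\G$. For every light independent set $W\subseteq A$ we then have
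$$\b(W\cup T)-\nu(\b|_{W\cup T})=\max\{\b(W),\b(T)\}<c.$$
Taking for $A$ the union of two members of $\E$, or the set $W_j$, gives (1) and (2). The hypothesis of (3) does not occur.

Let $c=2$. Then $W$ is light if and only if $\b(W)\le1$ or $\b|_W=\e_v+\e_w$ for an edge $\{v,w\}$ of $\G$. Put $Z=\{u\in U|\ b_u=0\}$. If $Z=\emptyset$, then $\E$ has no light member. Since $|\b|>|U|$, some $b_u\ge2$ with $u\in U$ or some $b_{l_j}\ge1$, so some $W_j$ is heavy. If $Z$ contains a member $T$ of $\E$, then $W\cup T$ is light for every light $W$, and all assertions hold.

So we may assume that $Z$ is non-empty and independent in $B$. Put $Z'=\{w\in N_B(Z)|\ b_w=1\}$. The light members of $\E$ are the edges of $B$ between $Z$ and $Z'$. Since $|\b|\le|U|+h$, at most $|Z|+h$ vertices of $U$ have weight at least $2$. By Lemma \ref{expander}(2),
$$|Z'|\ge39h-1\ \text{ if }|Z|=1,\qquad |Z'|\ge43h\ \text{ if }|Z|\ge2.$$
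In particular, $\E$ has a light member. The graph $\G_{Z'}$ is connected. In the first case it is complete because $B$ is triangle-free, and in the second case Lemma \ref{expander}(3) applies. Two light members of $\E$ have a light union if their ends in $Z'$ are equal or adjacent in $\G$. This proves (1).

For (2) we may assume $\b|_{W_j}=\e_v$, the case $\b(W_j)=0$ being clear. We count the vertices of $Z'\setminus\{v\}$ not adjacent to $v$ in $\G$. There are at most $17$ if $v\in L$. If $v\in U$, there are at most $21h$ for $|Z|=1$ by Lemma \ref{expander}(1), and at most $40h$ in general. So some $w\in Z'$ is equal or adjacent to $v$. A light member of $\E$ containing $w$ has the required property.
\end{proof}

For an upward closed family $\F\subseteq2^V$ put $P(\F)=\{x\in P|\ \ell(x)\in\F\}$. We compute its homology level by level. For $W\subseteq V$, let $K(W)$ be the subcomplex of $K$ whose non-empty faces are the $\sigma\neq\emptyset$ with $\bar\sigma\cup W\notin\F$.

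All non-integral levels of $P(\F)$ are copies of one poset $Y$. Let $Y_j$ be the level $j$, and $\iota_j:Y\to Y_j$ the natural inclusion. If $W_j\in\F$, then $Y_j$ has a least element. By Lemma \ref{topology}(2),
\begin{equation}\label{dual}
\begin{aligned}
H_r(Y)&\cong H^{7-r}(K,K(\emptyset)),\\
H_r(Y_j)&\cong H^{7-r}(K,K(W_j))\quad\text{if }W_j\notin\F.
\end{aligned}
\end{equation}
Let $P_j$ consist of the elements of $P(\F)$ of level $j$ or $j\pm\frac12$. The map $(\sigma,\kappa)\mapsto(\sigma,j)$ is a deformation retraction of $P_j$ onto $Y_j$. Every chain lies in some $P_j$, and $P_j\cap P_{j+1}\cong Y$. The Mayer--Vietoris sequence for the union of the odd $P_j$ and the union of the even $P_j$ reads
\begin{equation}\label{MV}
H_r(Y)^{m-1}\overset{\alpha}{\longrightarrow}\bigoplus_{j=1}^mH_r(Y_j)\longrightarrow H_r(P(\F))\longrightarrow H_{r-1}(Y)^{m-1}.
\end{equation}
The image of $\alpha$ consists of the vectors $(\iota_{j*}z_j)_j$ with $z_j\in H_r(Y)$ and $\sum z_j=0$.

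\begin{Proposition}\label{model}
{\rm (1)} If $\b=\1_U$ and $s=t$, then $H_7(P(\HH))\neq0$.\par
{\rm (2)} If $t<s\le t+h$, then $H_7(P(\HH))=0$ for every $\b$.
\end{Proposition}

\begin{proof}
(1) Here $c=2$. All members of $\E$ are heavy and all $W_j$ are light. So $Y$ is a $7$-sphere, and every $\iota_j$ is an isomorphism. Hence $\alpha$ is not surjective for $r=7$.

(2) By Lemma \ref{light}(1), $K(\emptyset)$ is empty or connected. So $H_6(Y)=0$ by \eqref{dual}. It remains to show that $\alpha$ is surjective for $r=7$. If $\E$ has a light member, then $K(W_j)$ is non-empty for each light $W_j$ by Lemma \ref{light}(2). Thus $H_7(Y_j)=0$ for all $j$. Otherwise $Y$ is the whole sphere, and each $Y_j$ is either equal to $Y$ or contractible. At least one $Y_j$ is contractible by Lemma \ref{light}(3), so $\alpha$ is surjective.
\end{proof}

It remains to compare $P(\HH)$ with the degree complex.

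\begin{Proposition}\label{compare}
If $|\supp\b|\le q$, then $H_{d+7}(\D_\b(I^s))\cong H_7(P(\HH))$.
\end{Proposition}

\begin{proof}
\emph{Step 1.} Put $\D=\{F\in\Sigma|\ \pi(F^\circ)\in\HH\}$. We always have $\pi(F^\circ)\subseteq V\setminus N(\pi(F))$. So $\pi$ maps $\D$ into $\D_\b(I^s)$ by \eqref{heavy}. If $F$ has two elements outside $U$, this inclusion is an equality. Indeed, by Lemma \ref{glue}(3) an independent set $\pi(F)\cup\{v\}$ then lifts to a face containing $F$.

As $B$ is triangle-free, a face of either complex has at most two vertices in $U$. Hence $\pi$ is bijective on faces of dimension at least $3$, and
$$H_{d+7}(\D_\b(I^s))\cong H_{d+7}(\D).$$

For a face $E\subseteq V$ of $\Sigma$, define $\D_E$ by \eqref{pieces}, and put
$$\HH_E=\{W\subseteq V\,|\ E\subseteq W,\ W\cap E^\circ\in\HH\}.$$
Note that $\HH_\emptyset=\HH$, $|E\cap U|\le2$ and $|E\cap L|\le1$.

\emph{Step 2.} We claim that
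\begin{equation}\label{product}
H_r(\D_E)\cong H_r(P(\HH_E)\times S)\quad\text{for }r\ge d+7-|E|.
\end{equation}
A non-empty face $F\subseteq X$ of $\Sigma$ projects onto a chain $\gamma$ of $P$ and a face $\phi$ of $S$. Let $x_0=\min\gamma$. Then $E\cup F\in\Sigma$ if and only if $E\subseteq\ell(x_0)$. In this case $(E\cup F)^\circ$ consists of $\ell(x_0)\cap E^\circ$ and of the pairs $(x,Q)$ such that $\gamma\cup\{x\}$ is a chain, $E\subseteq\ell(x)$, and $\phi$ lies in the star of $Q$.

So the condition $F\in\D_E$ depends only on $(\gamma,\phi)$. Let $\Pi$ be the subcomplex of the cell complex $P\times S$ formed by the corresponding cells $\gamma\times\phi$. The faces of $\D_E$ which project into a given closed cell of $\Pi$ form a simplex. By Lemma \ref{topology}(1), $\D_E$ is homotopy equivalent to $\Pi$. Clearly $\Pi$ contains $P(\HH_E)\times S$.

Filter the relative chain complex of this pair by $\dim\gamma$. The quotients are direct sums of the chain complexes of
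$$A_\gamma=\{\phi\,|\ \gamma\times\phi\text{ is a cell of }\Pi\},$$
shifted by $\dim\gamma$. Here $\gamma$ runs over the chains for which $E\subseteq\ell(x_0)$ and $\ell(x_0)\cap E^\circ$ is light.

Heaviness depends only on the intersection with $\supp\b$. So only the pairs $(x,Q)$ with $\pi(x,Q)\in\supp\b$ and $x$ comparable with $x_0$ affect $A_\gamma$. Their levels differ by at most $1$, so there are at most $q$ of them by Lemma \ref{glue}(2). Since $\ell(x_0)\cap E^\circ$ is light, $A_\gamma$ has the form described in Lemma \ref{stars}(2). Thus $H_r(A_\gamma)=0$ for $r\ge d-3$.

Moreover, $\dim\gamma\le10-|E|$. This is clear for $|E|\le2$. If $|E|=3$, then $E$ contains some $l_j$. So $x_0=(\sigma,j)$ with $\sigma\neq\emptyset$, and $\dim\gamma\le7$. The relative homology therefore vanishes in all degrees $\ge d+7-|E|$. This proves \eqref{product}.

\emph{Step 3.} We claim that for $E\neq\emptyset$,
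\begin{equation}\label{vanish}
H_r(P(\HH_E))=0\quad\text{for }r\ge7-|E|.
\end{equation}
We use \eqref{dual} and \eqref{MV} with $\F=\HH_E$. Since $|E^\circ\cap U|\le40h+1$, some $T\in\E$ is disjoint from $E^\circ$. Adding $T$ to a set does not affect its membership in $\HH_E$.

Let $W\notin\HH_E$. Then $T$ is a vertex of $K(W)$, and $\sigma\cup\{T\}\in K(W)$ for all $\sigma\in K(W)$ with $|\sigma|\le3$. Hence $K(W)$ has no reduced cohomology in degrees $\le2$, so $H^r(K,K(W))=0$ for $r\le3$. Since $\emptyset\notin\HH_E$, we get $H_r(Y)=H_r(Y_j)=0$ for $r\ge4$.

By \eqref{MV}, $H_r(P(\HH_E))=0$ for $r\ge5$. If $|E|=3$, then $E$ meets $L$. So $Y$ is empty, and the vanishing holds for $r\ge4$. This proves \eqref{vanish}.

\emph{Step 4.} By \eqref{product}, \eqref{vanish} and the K\"unneth formula, $H_r(\D_E)=0$ for $E\neq\emptyset$ and $r\ge d+7-|E|$. The filtration described after \eqref{pieces} gives $H_r(\D,\D_\emptyset)=0$ for $r\ge d+7$. Therefore
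$$H_{d+7}(\D)\cong H_{d+7}(\D_\emptyset)\cong H_{d+7}(P(\HH)\times S)\cong H_7(P(\HH)).$$
The last isomorphism follows from $\dim P\le8$ and Lemma \ref{stars}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Recall that $d+7=i-1$. By Propositions \ref{model} and \ref{compare}, $\widetilde H_{i-1}(\D_{\1_U}(I^t))\neq0$. For $t<s\le t+h$ we have $\widetilde H_{i-1}(\D_\b(I^s))=0$ for every $\b\in\NN^V$. This follows from the same propositions if $|\b|\le q$, and from Lemma \ref{bound} otherwise.

We still have to exclude the links of non-empty faces. Replace each vertex of $\G$ by $i+1$ independent copies. The new graph is connected. Let $J$ be its edge ideal and $R'$ its polynomial ring. For a weight vector $\a$ on the new graph, let $b_v$ be the total weight of the copies of $v$. By Lemma \ref{local}, a set is a face of $\D_\a(J^s)$ if and only if its image in $V$ is a face of $\D_\b(I^s)$. So these two complexes are homotopy equivalent by Lemma \ref{topology}(1).

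If $E$ is a face of $\D_\a(J^s)$ with $1\le|E|\le i$, then some copy of a vertex represented in $E$ lies outside $E$. This copy is an apex of the link of $E$. If $|E|>i$, then $i-|E|-1<-1$. So only $E=\emptyset$ can contribute in Proposition \ref{Takayama}.

We conclude that $H^i_\mm(R'/J^t)\neq0$ and $H^i_\mm(R'/J^s)=0$ for $t<s\le t+h$. The construction does not depend on $k$. Finally, $h>5^{-21}t$, and there are infinitely many choices of $p$.
\end{proof}

Theorems \ref{eventual} and \ref{gap} leave the following questions.

\begin{Problem}
What is the least $i$ for which the condition $H^i_\mm(R/I^t)\neq0$ is not persistent? By \cite{MMV,Ko} and Theorem \ref{gap}, for connected graphs it lies between $2$ and $16$. Is there a constant $C$ such that $H^i_\mm(R/I^t)\neq0$ implies $H^i_\mm(R/I^s)\neq0$ for all $s\ge Ct$?
\end{Problem}

\end{document}
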